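\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath,amsthm}
\usepackage{amssymb}
\usepackage{indentfirst}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{A logarithmic gap for acute sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We call a subset of $\R^d$ {\it acute} if every three of its points are the vertices of an acute triangle. We show that such a set has at most $(1-c/\log d)\,2^d$ points, where $c>0$ is an absolute constant. The best previous bound had $d\log d$ in place of $\log d$. For acute sets lying on a sphere we obtain the bound $(1-c)\,2^d$.
\end{abstract}

We call a subset of $\R^d$ {\it acute} if every three of its points are the vertices of an acute triangle, and we write $f(d)$ for the largest size of such a set. The study of $f(d)$ goes back to the 1962 paper of Danzer and Gr\"unbaum \cite{DG}, whose results give
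$$
2d-1\le f(d)\le 2^d-1 \qquad\text{for } d\ge 2.
$$
In 1983 Erd\H os and F\"uredi \cite{EF} showed by a random construction that $f(d)$ grows exponentially, and in 2011 Harangi \cite{H} increased the base of the exponential. In 2017 Zakharov \cite{Z1} proved the inequality $f(d+2)\ge 2f(d)$, which gives the base $\sqrt2$, and then reached the golden ratio \cite{Z2}. In the same year Gerencs\'er and Harangi \cite{GH1} proved that
\begin{equation}\label{lower}
f(d)\ge 2^{d-1}+1,
\end{equation}
which determines $f(d)$ up to a factor of $2$.

In 2026 Gerencs\'er and Harangi \cite{GH2} gave the first improvement of the upper bound in large dimensions:
$$
f(d)\le \left(1-\frac{c}{d\log (d+1)}\right)2^d .
$$
They show that in an acute set of size close to $2^d$ most points would have an almost opposite partner, and that this contradicts acuteness. They leave open whether $f(d)\le c_0 2^d$ for some constant $c_0<1$.

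Our main result removes the factor $d$ from their bound.

\begin{theorem}\label{thm1}
For every $d\ge 2$ we have $f(d)\le \left(1-\dfrac{10^{-6}}{\log_2 d}\right)2^d$.
\end{theorem}

Together with \eqref{lower}, Theorem~\ref{thm1} sharpens the recurrence of \cite{Z1} to
$$
f(d+2)\ge 2\left(1+\frac{10^{-6}}{\log_2 d}\right)f(d).
$$

For sets on a sphere the logarithm disappears too, so for them the question of \cite{GH2} has a positive answer.

\begin{theorem}\label{thm2}
Let $d\ge 2$. An acute set that lies on a sphere in $\R^d$ has at most $\left(1-\frac1{15000}\right)2^d$ points.
\end{theorem}

We have not tried to optimize the constants. We do not improve \eqref{lower}, and for general acute sets the existence of $c_0<1$ remains open.

The plan of the proof is that of \cite{GH2}. From there we take the two opposite packings of the difference body, the slab argument in the first half of Lemma~\ref{slab}, and the interpolation between a body and its reflection at the end of the note. The new part is Lemmas~\ref{collar} and~\ref{partner}. In \cite{GH2} the partners are found by a second moment computation, which costs a factor $d$. We find them by a packing argument, and the resulting estimate does not depend on the dimension.\\

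We say that sets {\it do not overlap} if their pairwise intersections have volume zero. We use the Brunn--Minkowski inequality \cite{S} in the following form: for nonempty compact convex sets $A,B\subset\R^d$ and $0<\lambda<1$,
$$
\vol\big((1-\lambda)A+\lambda B\big)\ge (\vol A)^{1-\lambda}(\vol B)^{\lambda}.
$$

Let $X\subset \R^d$ be a set of $N$ points. A convex body $P$ is {\it admissible} for $X$ if $X\subset P$ and no difference of two distinct points of $X$ is an interior point of $K:=P-P$. In this case, if $Q$ is any convex body with $Q-Q=K$, then the translates $x+Q$, $x\in X$, do not overlap, and neither do the translates $Q-x$.

Suppose that $X$ is acute and does not lie in a hyperplane. For distinct $x,y\in X$ we have
\begin{equation}\label{strip}
\langle y,x-y\rangle\le \langle z,x-y\rangle\le\langle x,x-y\rangle
\end{equation}
for all $z\in X$. If \eqref{strip} holds for all $z\in P$, then the functional $\langle\cdot,x-y\rangle$ attains its maximum over $K$ at $x-y$, so $x-y$ is not an interior point of $K$. Hence $\conv X$ is admissible. If $X$ lies on a sphere centered at the origin, then the two outer terms of \eqref{strip} add up to zero, and so $\conv(X\cup -X)$ is admissible as well.

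In the three lemmas below $P$ is admissible for $X$, and both are rescaled so that $\vol P=1$. Put
$$
\Delta:=\vol K-N,\qquad D(m):=P\cap (m-P),\qquad g(m):=\vol D(m).
$$
For each $y\in X$ fix a point $y^*\in X$ for which $g(y+y^*)$ is as large as possible. We allow $y^*=y$.

\begin{lemma}\label{collar}
Suppose that $w$ is not an interior point of $K$ and that $g(m+w)\ge g(m)>0$. Then there is a vector $v=tw$ with $0<t<1/4$ such that the set
$$
R:=\{u\in D(m):\ u-v\in P,\ \ u+v\in P\setminus D(m)\}
$$
has volume at least $g(m)/24$.
\end{lemma}

\begin{proof}
Write $P'=m-P$, $D=P\cap P'$ and $g=g(m)$. For $s\ge0$ put $\gamma(s):=\vol\big(D\cap (D+sw)\big)$. A chord of $D$ that is parallel to $w$ and has length $l$ meets $D+sw$ in a set of length $\max(l-s\|w\|,0)$. Integrating over the chords, we see that $\gamma$ is continuous and convex. Since $\gamma(0)=g$ and $\gamma(1)=0$, we can choose $t\in(0,1/4)$ with $\gamma(4t)=\frac49 g$. By convexity,
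$$
\gamma(3t)\le \frac14\, g+\frac34\cdot\frac49\, g=\frac7{12}\,g.
$$

Put $v=tw$ and consider the convex sets
$$
A:=(D+2v)\cap(D-2v),\qquad B:=D(m+2v),\qquad E:=\tfrac12(A+B).
$$
We have $\vol A=\gamma(4t)=\frac49g$. The set $B$ contains $(1-2t)D(m)+2tD(m+w)$, so $\vol B\ge g$ by the Brunn--Minkowski inequality. The same inequality now gives $\vol E\ge\frac23 g$.

Take a point $u=\frac12(a+b)$ with $a\in A$ and $b\in B$. Here $a\pm 2v\in P\cap P'$, $b\in P$ and $b-2v\in P'$. By the convexity of $P$ and $P'$,
$$
u-v,\ u,\ u+v\in P\qquad\text{and}\qquad u-2v,\ u-v,\ u\in P'.
$$
If $u+v\notin P'$, then $u\in R$. If $u-2v\notin P$, then $m-u+v\in R$, because the reflection $p\mapsto m-p$ exchanges $P$ and $P'$. In the remaining case both $u+v$ and $u-2v$ lie in $D$, and the set of all $u$ with this property has volume $\gamma(3t)$. Therefore
$$
\frac23\, g\le \vol E\le 2\vol R+\frac7{12}\,g,
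$$
and $\vol R\ge g/24$.
\end{proof}

The next lemma is the main step. It does not require $X$ to be acute.

\begin{lemma}\label{partner}
$\displaystyle\sum_{y\in X}\big(1-g(y+y^*)\big)\le 73\Delta$.
\end{lemma}

\begin{proof}
For $x,y\in X$ put
$$
D_{xy}:=D(x+y),\qquad H_{xy}:=\big(P\cap(y+2x-2P)\big)\setminus D_{xy}.
$$
Each of the families $\{P-x\}_{x\in X}$ and $\{y-P\}_{y\in X}$ consists of $N$ non-overlapping subsets of $K$ of volume $1$. Since $(P-x)\cap(y-P)=D_{xy}-x$, the sets $D_{xy}$ with a fixed $x$ do not overlap, and
\begin{equation}\label{total}
\sum_{x,y\in X}\vol D_{xy}\ge 2N-\vol K=N-\Delta.
\end{equation}

The bodies $2(P-x)$, $x\in X$, do not overlap either, and $P-x\subset 2(P-x)$ because $0\in P-x$. The set $y-H_{xy}$ is contained in both $y-P$ and $2(P-x)$, and it does not meet $P-x$. It follows that all the sets $y-H_{xy}$ and all the sets $P-x$ together form a family of non-overlapping subsets of $K$. Thus
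\begin{equation}\label{holes}
\sum_{x,y\in X}\vol H_{xy}\le\Delta.
\end{equation}
We also note that $(x+y-P)-(P-x)=y+2x-2P$, and so
\begin{equation}\label{down}
u\in D_{xy},\quad v\in P-x,\quad u-v\in P\quad\Longrightarrow\quad u-v\in D_{xy}\cup H_{xy}.
\end{equation}

For each pair $(x,y)$ with $x\ne y^*$ and $\vol D_{xy}>0$, apply Lemma~\ref{collar} with $m=x+y$ and $w=y^*-x$. Its hypotheses hold by admissibility and by the choice of $y^*$. We get a vector $v_{xy}$ and a set $R_{xy}\subset D_{xy}$. The vector $v_{xy}$ lies on the segment from $0$ to $y^*-x$, so $v_{xy}\in P-x$. For all other pairs put $v_{xy}=0$ and $R_{xy}=\varnothing$.

Now fix $x$ and omit it from the subscripts. Define
$$
W:=\bigcup_{z\in X}\big(H_z\cup(H_z+v_z)\big),\qquad S_y:=(R_y\setminus W)+v_y.
$$
By the definition of $R_y$, we have $S_y\subset P\setminus D_y$. We claim that the $2N$ sets $D_y$, $S_y$ ($y\in X$) do not overlap. Two cases remain to be checked.

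Suppose that $p\in S_y\cap D_z$ with $y\ne z$. Then $p-v_y\in D_y\setminus W$. By \eqref{down}, this point lies in $D_z\cup H_z$, and it is not in $H_z$ because $H_z\subset W$. So $p$ belongs to $(D_y\cap D_z)+v_y$, which has volume zero.

Suppose that $p\in S_y\cap S_z$ with $y\ne z$. Since $p-v_y\in R_y$ and $p-v_z\in R_z$, the points $p-2v_y$ and $p-2v_z$ lie in $P$. Hence so does their midpoint
$$
q:=p-v_y-v_z .
$$
Applying \eqref{down} to the point $p-v_z\in D_z$ and the vector $v_y$, we get $q\in D_z\cup H_z$. But $q+v_z=p-v_y\notin W$, so $q\notin H_z$. Thus $q\in D_z$, and by symmetry $q\in D_y$. So $p$ belongs to $(D_y\cap D_z)+v_y+v_z$, which again has volume zero. The claim is proved.

All the sets in the claim lie in $P$, and the sets $R_y\subset D_y$ do not overlap. Therefore
$$
\sum_{y}\vol R_y\le \sum_y\vol S_y+\vol W\le 1-\sum_y\vol D_y+2\sum_y\vol H_y .
$$
Summing over $x$ and using \eqref{total} and \eqref{holes}, we obtain $\sum_{x,y}\vol R_{xy}\le 3\Delta$. By Lemma~\ref{collar}, the pairs with $x\ne y^*$ contribute at most $24\cdot3\Delta$ to the sum in \eqref{total}. The remaining pairs thus give $\sum_y g(y+y^*)\ge N-73\Delta$.
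\end{proof}

Acuteness gives an estimate in the opposite direction.

\begin{lemma}\label{slab}
Suppose that $X$ is acute and $d\ge2$. Then the set
$$
Y:=\{y\in X:\ g(y+y^*)\ge 0.98\}
$$
has at most $\frac34\cdot 2^d$ points.
\end{lemma}

\begin{proof}
We may assume that $|Y|\ge3$. First we show, as in \cite[Lemma 2.1]{GH2}, that $Y$ lies in a thin slab. For $y\in Y$ put $m_y:=y+y^*$ and $\varphi_y(p):=\langle p-y,p-y^*\rangle$. Since $X$ is acute, $\varphi_y$ is positive at all points of $X$ other than $y$ and $y^*$, where it vanishes. Expanding the scalar products, we get
$$
\varphi_y(z)+\varphi_y(z^*)+\varphi_z(y)+\varphi_z(y^*)=\|m_y-m_z\|^2\qquad\text{for } y,z\in Y.
$$
Choose $a,b\in Y$ for which $s:=\|m_a-m_b\|$ is largest. Then $0\le\varphi_y(z)\le s^2$ for all $y,z\in Y$. Taking $y=a$ and $z\notin\{a,a^*\}$, we see that $s>0$. Put $\theta:=(m_a-m_b)/s$. The function $\varphi_b(z)-\varphi_a(z)$ differs from $s\langle z,\theta\rangle$ by a constant, and on $Y$ its values lie in $[-s^2,s^2]$. Hence $Y$ is contained in a slab of width $2s$ orthogonal to $\theta$.

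Let $\mu(r)$ be the largest volume of the intersection of $P$ with a slab of width $r$ orthogonal to $\theta$. Let $M$ be the largest $(d-1)$-dimensional volume of a section of $P$ orthogonal to $\theta$. Then
\begin{equation}\label{mu}
1-e^{-Mr}\le\mu(r)\le Mr .
\end{equation}
The upper bound is clear. For the lower bound, put
$$
F(t):=\vol\{u\in P:\langle u,\theta\rangle\le t\}.
$$
Both $F$ and $1-F$ are log-concave by the Brunn--Minkowski inequality. Let the largest section lie at level $t_0$, and put $\alpha=F(t_0)$. If $\alpha>0$, then $\ln F$ has left derivative $M/\alpha$ at $t_0$, and so $F(t_0-\alpha r)\le \alpha e^{-Mr}$. This inequality also holds if $\alpha=0$. In the same way, $1-F(t_0+(1-\alpha)r)\le(1-\alpha)e^{-Mr}$. The slab between these two levels proves \eqref{mu}.

Each of the bodies $m_a-P$ and $m_b-P$ covers a part of $P$ of volume at least $0.98$, so their intersection has volume at least $0.96$. Equivalently, $\vol\big(P\setminus(P+s\theta)\big)\le0.04$. Comparing the parts of $P$ and $P+s\theta$ below level $t$, we get $F(t)-F(t-s)\le 0.04$ for every $t$. Thus $\mu(s)\le0.04$, and \eqref{mu} gives $Ms\le-\ln 0.96<0.041$.

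Finally, put $r=0.4/M$ and take a part of $P$ of volume $\mu(r)$ that lies in a slab of width $r$ orthogonal to $\theta$. Its translates by the points of $Y$ do not overlap. They all lie in $2P$ and in one slab of width $r+2s$ orthogonal to $\theta$. Hence $|Y|\,\mu(r)\le2^d\mu(r/2+s)$, and by \eqref{mu}
\[
|Y|\le\frac{0.2+0.041}{1-e^{-0.4}}\cdot 2^d<\frac34\cdot2^d. \qedhere
\]
\end{proof}

Every term of the sum in Lemma~\ref{partner} is nonnegative, and the terms with $y\notin Y$ exceed $1/50$. So Lemmas~\ref{partner} and~\ref{slab} show that, for $d\ge2$, every acute set of $N$ points and every body $P$ admissible for it satisfy
\begin{equation}\label{main}
\frac{\vol(P-P)}{\vol P}\ge N+\frac{1}{3650}\left(N-\frac34\cdot2^d\right).
\end{equation}
Both theorems follow from this inequality. An acute set in a hyperplane has at most $2^{d-1}$ points by \cite{DG}, so in both proofs we may assume that $X$ does not lie in a hyperplane.

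\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $X\subset\R^d$ be an acute set of size $N=\rho\, 2^d$. We may assume that $\rho\ge0.99$. Take $P=\conv X$, rescaled and translated together with $X$ so that $\vol P=1$ and the centroid of $P$ is the origin. By \eqref{main},
\begin{equation}\label{big}
\ln\frac{\vol K}{N}\ge\ln\left(1+\frac{0.24}{3650}\right)>6.5\cdot10^{-5}.
\end{equation}

To bound the same quantity from above we repeat the argument of \cite[Lemma 3.2]{GH2}. For $0\le t\le1$ put $P_t:=(1-t)P-tP$. Since $P_t-P_t=K$, the translates $x+P_t$, $x\in X$, do not overlap. They lie in $P+P_t=2P_{t/2}$, so $\rho\vol P_t\le\vol P_{t/2}$. A convex body with centroid at the origin satisfies $-P\subset dP$ (see \cite{S}). Hence $P_t\subset(1+dt)P$ and $\vol P_t\le e^{d^2t}$. As $K=2P_{1/2}$, for every integer $k\ge1$ we get
$$
\frac{\vol K}{N}=\rho^{-1}\vol P_{1/2}\le\rho^{-k}\vol P_{2^{-k}}\le\rho^{-k}\exp\big(d^2\,2^{-k}\big).
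$$
Take $k=\lceil2\log_2d\rceil+18$. Then $k\le21\log_2d$ and $d^2\,2^{-k}\le2^{-18}<5\cdot10^{-6}$. Comparing with \eqref{big}, we find that $k\ln(1/\rho)>6\cdot10^{-5}$. Therefore
\[
1-\rho\ge\rho\ln\frac1\rho>\frac{0.99\cdot6\cdot10^{-5}}{21\log_2d}>\frac{10^{-6}}{\log_2d}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $X$ be an acute set of $N$ points on a sphere centered at the origin. The body $P=\conv(X\cup-X)$ is admissible, and $P-P=2P$. So the left-hand side of \eqref{main} equals $2^d$, and we get $3651N\le\left(3651-\frac14\right)2^d$. Thus $N\le\left(1-\frac1{14604}\right)2^d$, which proves the theorem.
\end{proof}

\begin{thebibliography}{9}

\bibitem{DG} L. Danzer, B. Gr\"unbaum, {\it \"Uber zwei Probleme bez\"uglich konvexer K\"orper von P. Erd\H os und von V. L. Klee}, Math. Z. 79 (1962), 95--99.

\bibitem{EF} P. Erd\H os, Z. F\"uredi, {\it The greatest angle among $n$ points in the $d$-dimensional Euclidean space}, Ann. Discrete Math. 17 (1983), 275--283.

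\bibitem{GH1} B. Gerencs\'er, V. Harangi, {\it Acute sets of exponentially optimal size}, Discrete Comput. Geom. 62 (2019), 775--780; arXiv:1709.03411.

\bibitem{GH2} B. Gerencs\'er, V. Harangi, {\it An improved upper bound for acute sets}, arXiv:2612.04183 (2026).

\bibitem{H} V. Harangi, {\it Acute sets in Euclidean spaces}, SIAM J. Discrete Math. 25 (2011), 1212--1229.

\bibitem{S} R. Schneider, {\it Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{Z1} D. Zakharov, {\it Acute sets}, arXiv:1705.01171 (2017).

\bibitem{Z2} D. Zakharov, {\it Acute sets}, Discrete Comput. Geom. 61 (2019), 212--217; arXiv:1707.04829.

\end{thebibliography}

\end{document}
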